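\documentclass[11pt, leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\L}{\mathrm{L}}
\newcommand{\Cont}{\mathrm{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\MR}{\operatorname{MR}}

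\title[The sharp maximal regularity constant]{The sharp maximal $\L^p$-regularity constant for symmetric contraction semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $1<p<\infty$, the best universal constant in the maximal $\L^p$-regularity estimate for generators of symmetric contraction semigroups. It is Choi's constant $c_p$ for martingale transforms with coefficients $0$ and $1$. Thus,
\[
\|Au\|_p\le c_p\|u'+Au\|_p, \qquad \tfrac12(p^*-1)\le c_p\le \tfrac12 p^*,
\]
where $p^*=\max(p,p/(p-1))$ and $u(0)=0$. The heat and Poisson semigroups on $\R^d$ attain this constant. The semigroup need not be real. Without symmetry we show that the maximal regularity constant in $\L^p$ is at most $p^*-1$ times the one in $\L^2$, which is optimal up to a factor $\pi/2$. We also obtain weak type $(1,1)$ bounds. The proofs combine an obstacle decomposition with Burkholder's functions.
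\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

Throughout, $(\Omega,\mu)$ is a $\sigma$-finite measure space and $\L^p=\L^p(\Omega,\mu)$ consists of complex-valued functions. By a \emph{contraction semigroup} on $(\Omega,\mu)$ we mean a bounded analytic $C_0$-semigroup $(T_t)_{t\ge0}$ on $\L^2$ such that
\[
\|T_tv\|_p\le\|v\|_p,\qquad v\in\L^2\cap\L^p,\quad t\ge 0,\quad 1\le p\le\infty.
\]
Its generator, on $\L^2$ or on $\L^p$, is denoted by $-A$. The semigroup is \emph{symmetric} if $A$ is self-adjoint on $\L^2$, and \emph{real} if it preserves real-valued functions. Consider the Cauchy problem
\begin{equation}\label{eq:ACP}
u'(t)+Au(t)=f(t),\qquad t>0,\qquad u(0)=0,
\end{equation}
and its mild solution $u(t)=\int_0^tT_{t-s}f(s)\dd s$. For $1<p<\infty$ let $\MR_p(A)$ be the least constant $C$ such that, whenever $f\in\L^p((0,\infty);\L^p)$, we have $u(t)\in\dom(A)$ for almost every $t$ and
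\begin{equation}\label{eq:MR}
\|Au\|_{\L^p((0,\infty)\times\Omega)}\le C\|f\|_{\L^p((0,\infty)\times\Omega)}.
\end{equation}
Finiteness of $\MR_p(A)$ goes back to de Simon~\cite{deSimon} for $p=2$ and to Lamberton~\cite{Lamberton} in general. See \cite[Chapter~17]{HvNVW3} for an account of the theory.

The present paper is about the value of this constant. Put $p^*=\max\{p,p/(p-1)\}$. Hyt\"onen's estimates~\cite{Hytonen} for the Poisson semigroup on the line give
\begin{equation}\label{eq:Hytonen}
\frac{p^*-1}{2}\le\MR_p(\sqrt{-\Delta})\le p^*-1+\cot\Bigl(\frac{\pi}{2p^*}\Bigr).
\end{equation}
Recently, Egert, Giesselmann and Hoffmann~\cite{EGH} proved that
\begin{equation}\label{eq:EGH}
\MR_p(A)\le p^*+\frac{p^*}{2(p^*-1)}
\end{equation}
for all real, symmetric contraction semigroups. This identifies the order of growth, but leaves an asymptotic factor $2$ between the upper and lower bounds. For real, sectorially contractive semigroups they obtained bounds of order $(p^*)^2$, and of order $(p^*)^{3/2}$ for operators in divergence form. We are not aware of better universal estimates.

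\subsection{Main results}

The optimal constants come from martingale theory. Let $r_1,r_2,\dots$ be independent random signs, each with mean zero. A \emph{dyadic difference sequence} is a finite sequence $d_j=r_jh_j(r_1,\dots,r_{j-1})$, $1\le j\le N$, with real-valued functions $h_j$. Given $\alpha,\beta\in\R$, let $C_p(\alpha,\beta)$ be the least constant such that
\begin{equation}\label{eq:def C}
\Bigl\|\sum_j\eps_jd_j\Bigr\|_p\le C_p(\alpha,\beta)\Bigl\|\sum_jd_j\Bigr\|_p
\end{equation}
for all such sequences and all choices of numbers $\eps_j\in\{\alpha,\beta\}$. Burkholder~\cite{Burkholder84} proved $C_p(-1,1)=p^*-1$. The number
\[
c_p\coloneqq C_p(0,1)=C_p(1,0)
\]
is \emph{Choi's constant}~\cite{Choi}, the unconditional basis constant of the Haar system in $\L^p(0,1)$. See \cite[Section~1]{BO} for the equivalence of its various definitions. It satisfies $c_2=1$ and
\[
\frac{p^*-1}{2}\le c_p\le\frac{p^*}{2},\qquad
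c_p=\frac{p^*}{2}+\frac12\log\Bigl(\frac{1+\e^{-2}}{2}\Bigr)+O\Bigl(\frac1{p^*}\Bigr)\quad\text{as }p^*\to\infty.
\]

Our first result replaces \eqref{eq:EGH} by the sharp inequality and removes the assumption that the semigroup is real.

\begin{thm}\label{thm:symm}
Let $-A$ generate a symmetric contraction semigroup on a $\sigma$-finite measure space, and let $1<p<\infty$. Then
\[
\MR_p(A)\le c_p .
\]
More generally, for all $\alpha,\beta\in\R$, the mild solution to \eqref{eq:ACP} satisfies the space-time estimate
\begin{equation}\label{eq:alpha beta}
\|\alpha u'+\beta Au\|_p\le C_p(\alpha,\beta)\|f\|_p.
\end{equation}
If $A=(-\Delta)^s$ on $\R^d$, where $0<s\le1$ and $d\ge1$, then each of these constants is best possible. In particular, $\MR_p((-\Delta)^s)=c_p$.
\end{thm}

The case $s=1/2$ closes the gap in \eqref{eq:Hytonen}, and $s=1$ gives the exact constant for the heat equation. Other instances of \eqref{eq:alpha beta} are
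\[
\|u'\|_p\le c_p\|f\|_p\qquad\text{and}\qquad\|Au-u'\|_p\le(p^*-1)\|Au+u'\|_p.
\]
The constant $c_p$ was known to govern multipliers such as $\xi_1^2/|\xi|^2$, by work of Ba\~nuelos and Os\k{e}kowski~\cite{BO}. Their upper bounds use a martingale representation for quotients of symmetric L\'evy symbols, which does not cover the symbol $\ii\tau$ of the time derivative.

Our second result is a quantitative form of Lamberton's theorem that requires no symmetry.

\begin{thm}\label{thm:non-symm}
Let $-A$ generate a contraction semigroup on a $\sigma$-finite measure space, and let $1<p<\infty$. Then
\[
\MR_p(A)\le(p^*-1)\MR_2(A).
\]
The factor $p^*-1$ cannot be replaced by a number smaller than $\cot(\frac{\pi}{2p^*})$, even for real semigroups.
\end{thm}

Since $\cot(\frac{\pi}{2p^*})\ge\frac2\pi(p^*-1)$, this is optimal up to a factor $\pi/2$. We do not determine the exact constant in the non-symmetric case. The next corollary lowers the growth rates $(p^*)^2$ and $(p^*)^{3/2}$ from \cite{EGH} to linear ones.

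\begin{cor}\label{cor:sector}
Let $-A$ generate a contraction semigroup, and let $1<p<\infty$.
\begin{enumerate}[(a)]
\item If the semigroup extends analytically to $\L^2$-contractions on the sector $|\arg z|<\theta$, where $0<\theta\le\pi/2$, then $\MR_p(A)\le(p^*-1)/\sin\theta$.
\item Suppose that $A=-\Div(a\nabla\,\cdot)$ on an open subset of $\R^d$, with real, bounded, elliptic coefficients and mixed boundary conditions as in \cite{EGH}. If $|\arg(a(x)\xi\cdot\overline\xi)|\le\vartheta<\pi/2$ for all $x$ and all $\xi\in\C^d\setminus\{0\}$, then $\MR_p(A)\le(p^*-1)/\cos\vartheta$. If $a$ is symmetric, then $\MR_p(A)\le c_p$.
\end{enumerate}
\end{cor}

The method also reaches the endpoint $p=1$. Here, $|\cdot|$ denotes the product measure on $(0,\infty)\times\Omega$.

\begin{thm}\label{thm:weak}
Let $-A$ generate a contraction semigroup, let $f\in(\L^1\cap\L^2)((0,\infty)\times\Omega)$, and let $\lambda>0$. Then $\lambda\,|\{|Au|>\lambda\}|\le2\MR_2(A)\|f\|_1$. If the semigroup is symmetric, then
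\[
\lambda\,\bigl|\{\max(|u'|,|Au|)>\lambda\}\bigr|\le\|f\|_1,
\]
and the constant $1$ is best possible in this class.
\end{thm}

\subsection{Proof strategies}

We replace $A$ and $\partial_t$ by bounded operators $P$ and $Q$ that generate $\L^1$-contractive semigroups up to sign (Section~\ref{sec:L2}). The central estimate is
\begin{equation}\label{eq:central}
\int\Lambda\bigl((P+Q)v,Gv\bigr)\ge0,
\end{equation}
where $\Lambda$ is the function of Burkholder~\cite{Burkholder89} and \v{S}ver\'ak~\cite{Sverak} recalled in \eqref{eq:Lambda}, and $G$ is a suitable linear combination of $P$ and $Q$. Averaging over dilations, as in Baernstein and Montgomery-Smith~\cite{BMS}, turns \eqref{eq:central} into an inequality for Burkholder's $p$-homogeneous function. This gives Theorem~\ref{thm:non-symm}.

To prove \eqref{eq:central}, we decompose $(P+Q)v$ by means of an obstacle problem (Section~\ref{sec:sum}). The underlying semilinear equation is of the type studied by Br\'ezis and Strauss~\cite{BS}. Ouyang, Spector and Stockdale~\cite{OSS} introduced such decompositions to prove a dimension-free weak type bound for the Riesz transform. Their method has been extended to abstract semigroups and rough operators, see for instance \cite{CJLL,Ouhabaz26}. Estimate \eqref{eq:central} is also an analogue of the quasiconvexity of $\Lambda$, which was proved on symmetric matrices by Guerra~\cite{Guerra} and in general by Agazzi et al.~\cite{Agazzi} in their solution of Iwaniec's conjecture. The argument in \cite{Agazzi} likewise compares a given function to a truncated one. It uses a projection onto a gradient constraint and the locality of derivatives. Our operators are non-local, and the point of Section~\ref{sec:sum} is that the surplus in Kato's inequality pays exactly for the resulting error.

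In the symmetric case \eqref{eq:central} and the triangle inequality give $\MR_p(A)\le p^*/2$. To reach $c_p$, we use that $Q$ may be replaced by $Q/\kappa$ for any $\kappa>0$. In Section~\ref{sec:symm} we show that \emph{every} inequality \eqref{eq:def C} with $1<p<2$ is implied by one of the resulting rescaled Burkholder inequalities. No formula for $c_p$ is needed. The lower bounds in Section~\ref{sec:lower} follow the lacunary substitution argument of Bourgain~\cite{Bourgain} and Geiss, Montgomery-Smith and Saksman~\cite{GMSS}; compare \cite{BO,Hytonen}.

\section{Notation and background}\label{sec:notation}

We write $q=p/(p-1)$ and $(\cdot,\cdot)$ for the inner product of $\L^2$. The norm $\|\cdot\|_p$ refers to the measure space on which its argument is defined. The circle $\T$ carries normalized Haar measure.

Allowing a constant term $d_0$ in \eqref{eq:def C} does not change the best constant, as one sees by multiplying all $d_j$ by a further independent sign $r_0$. With this term included, the transforms are self-adjoint operators on the space of all functions of $r_1,\dots,r_N$. Hence,
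\begin{equation}\label{eq:C duality}
C_p(\alpha,\beta)=C_q(\alpha,\beta),\qquad C_2(\alpha,\beta)=\max(|\alpha|,|\beta|).
\end{equation}

For $z,w\in\C$ and $1<p<2$ we set
\begin{equation}\label{eq:Lambda}
\Lambda(z,w)\coloneqq
\begin{cases}
|z|^2-|w|^2,&|z|+|w|\le1,\\
2|z|-1,&|z|+|w|>1,
\end{cases}
\end{equation}
and
\[
\Phi_p(z,w)\coloneqq\bigl(|z|-(p-1)|w|\bigr)\bigl(|z|+|w|\bigr)^{p-1}.
\]
The following properties are known \cite{BMS,Burkholder89}. We include the verification.

\begin{lem}\label{lem:Lambda}
Let $z,w,z',w'\in\C$, $s=|z|+|w|$ and $1<p<2$.
\begin{enumerate}[(a)]
\item\label{it:lower} $\Lambda(z,w)\ge2|z|-1$. If $|z|\le1$, then also $\Lambda(z,w)\ge|z|^2-|w|^2$.
\item\label{it:Lip} $|\Lambda(z,w)-\Lambda(z',w')|\le2\max(|z-z'|,|w-w'|)$.
\item\label{it:upper} $|\Lambda(z,w)|\le2\min(s,s^2)$ and $\Lambda(z,w)\le2|z|-\one_{\{s>1\}}$.
\item\label{it:average} $\displaystyle\int_0^\infty\lambda^{p-1}\Lambda(z/\lambda,w/\lambda)\dd\lambda=\frac{2}{p(p-1)(2-p)}\,\Phi_p(z,w)$.
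\item\label{it:Burkholder} $(p-1)^{-p}|z|^p-|w|^p\ge p^{2-p}(p-1)^{-1}\Phi_p(z,w)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first expression in \eqref{eq:Lambda} minus the second equals $(1-|z|)^2-|w|^2$. This is non-negative if $s\le1$ and non-positive if $|z|\le1\le s$. We obtain \ref{it:lower} and the continuity of $\Lambda$. The first expression satisfies \ref{it:Lip} on the convex set $\{s\le1\}$ and the second one satisfies it everywhere. Subdividing the segment from $(z,w)$ to $(z',w')$ gives \ref{it:Lip}. Part \ref{it:upper} is immediate. Splitting the integral in \ref{it:average} at $\lambda=s$, we find that it equals
\[
\frac{2|z|s^{p-1}}{p-1}-\frac{s^p}{p}+\frac{(|z|-|w|)s^{p-1}}{2-p},
\]
which simplifies to the claimed value.

For \ref{it:Burkholder} we may assume $s=1$ and put $x=|z|$. The right-hand side is then the tangent to $\varphi(x)=(p-1)^{-p}x^p-(1-x)^p$ at $x_0=(p-1)/p$. Since $\varphi''$ is decreasing and $\varphi''(x_0)>0$, it suffices to compare both sides at $x=1$. There, the claim reads $p^{2-p}(p-1)^{p-1}\le1$. It follows from the weighted inequality of arithmetic and geometric means, because $(2-p)p+(p-1)^2=1$.
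\end{proof}

\section{The Hilbert space case and bounded approximants}\label{sec:L2}

Let $-A$ generate a contraction semigroup. By analyticity, $m(\zeta)\coloneqq A(\zeta+A)^{-1}$ is a bounded holomorphic function, with values in the bounded operators on $\L^2$, on a sector of half-angle larger than $\pi/2$. Let $R$ be the operator on $\L^2(\R\times\Omega)$ that acts as the Fourier multiplier $m(\ii\tau)$ in the time variable. If $f\in\L^2((0,\infty)\times\Omega)$ is extended by zero, then $Au=Rf$, see \cite{deSimon} or \cite[Section~17.3]{HvNVW3}. Translation invariance, Plancherel's theorem and the Phragm\'en--Lindel\"of principle yield
\begin{equation}\label{eq:MR2}
\MR_2(A)=\sup_{\tau\ne0}\|m(\ii\tau)\|_{2\to2}=\sup_{\Re\zeta>0}\|m(\zeta)\|_{2\to2}.
\end{equation}
For $v\in\dom(A)$ we have $m(\zeta)Av=Av-\zeta m(\zeta)v\to Av$ as $\zeta\searrow0$. Therefore, $\MR_2(A)\ge1$ unless $A=0$.

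We will work with the following class of bounded operators. An operator $K$ on $\L^2(X,\nu)$ is called an \emph{absolute contraction} if $\|Kv\|_r\le\|v\|_r$ for all $r\in[1,\infty]$ and $v\in\L^2\cap\L^r$.

\begin{defn}
A pair $(P,Q)$ of operators on a $\sigma$-finite measure space $(X,\nu)$ is \emph{admissible} if
\[
P=\omega_1(I-K_1),\qquad Q=\omega_2(I-\rho K_2),
\]
where $\omega_1,\omega_2>0$, $0<\rho<1$, and $K_1,K_2$ are commuting absolute contractions.
\end{defn}

In this case $(P^*,Q^*)$ and $(P,Q/\kappa)$, $\kappa>0$, are admissible as well. Moreover,
\begin{equation}\label{eq:sum}
P+Q=\omega(I-K),\qquad\omega=\omega_1+\omega_2,\qquad\|K\|_{r\to r}\le\frac{\omega_1+\rho\omega_2}{\omega}<1.
\end{equation}
The Neumann series shows that $P+Q$ is invertible on each $\L^r$, $1\le r<\infty$, with consistent inverses.

On $X=\R\times\Omega$ we define, for $n\in\N$,
\[
A_n\coloneqq n\bigl(I-n(n+A)^{-1}\bigr),\qquad
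B_nv(t)\coloneqq n\bigl(v(t)-\e^{-1/n^2}v(t-\tfrac1n)\bigr).
\]
As $n(n+A)^{-1}=\int_0^\infty n\e^{-nt}T_t\dd t$ is an absolute contraction, $(A_n,B_n)$ is admissible. We put
\[
R_n\coloneqq A_n(A_n+B_n)^{-1}.
\]

\begin{lem}\label{lem:approx}
We have $\|R_n\|_{2\to2}\le\MR_2(A)$, and $R_nf\to Rf$ in $\L^2(\R\times\Omega)$ for every $f$ in this space.
\end{lem}

\begin{proof}
The operator $B_n$ has the symbol $\sigma_n(\tau)=n(1-\e^{-1/n^2-\ii\tau/n})$. It has positive real part and converges pointwise to $\ii\tau$. With $\zeta_n=n\sigma_n/(n+\sigma_n)$ we have $\sigma_n+A_n=(n+\sigma_n)(\zeta_n+A)(n+A)^{-1}$. Hence, the symbol of $R_n$ is
\[
A_n(\sigma_n+A_n)^{-1}=\frac{n}{n+\sigma_n}\,m(\zeta_n).
\]
Since $|n+\sigma_n|\ge n$ and $\Re\zeta_n>0$, it is bounded by $\MR_2(A)$ according to \eqref{eq:MR2}. For $\tau\ne0$ it converges to $m(\ii\tau)$. We conclude by Plancherel's theorem and dominated convergence.
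\end{proof}

\begin{lem}\label{lem:transfer}
Let $1<p<\infty$. If $\|R_n\|_{p\to p}\le C$ for all $n$, then $\MR_p(A)\le C$. If, in addition, $\|\alpha(I-R_n)+\beta R_n\|_{p\to p}\le C'$ for all $n$, then $\|\alpha u'+\beta Au\|_p\le C'\|f\|_p$ for all $f\in\L^p((0,\infty)\times\Omega)$.
\end{lem}

\begin{proof}
Let $f\in\Cont^1_c(0,\infty)\otimes(\L^1\cap\L^\infty)$. Then $u$ is a classical solution both in $\L^2$ and in $\L^p$, with $Au=Rf$ and $u'=f-Rf$. A subsequence of $(R_nf)$ converges to $Rf$ almost everywhere, and Fatou's lemma gives both estimates for $f$. Such $f$ are dense in $\L^p((0,\infty);\L^p)$. If $f_k\to f$ in this space, then the mild solutions converge pointwise in $t$, and $(Au_k)$ is a Cauchy sequence by the first estimate. Closedness of $A$ extends \eqref{eq:MR} to all $f$. The second estimate follows by continuity, since $u'=f-Au$.
\end{proof}

\section{An inequality for admissible pairs}\label{sec:sum}

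In this section $(P,Q)$ is an admissible pair on $(X,\nu)$ and $F\coloneqq P+Q$. We begin with the obstacle decomposition, which for these operators follows from Banach's fixed point theorem.

\begin{lem}\label{lem:obstacle}
Every $f\in\L^1\cap\L^2$ can be written as $f=g+F\psi$ with $g,\psi\in\L^1\cap\L^2$ such that $|g|\le1$ on $X$ and $|g|=1$ on $E\coloneqq\{\psi\ne0\}$. Moreover, $\nu(E)<\infty$ and
\begin{equation}\label{eq:Kato}
\int_E|f|\dd\nu\ge\nu(E)+\int_{X\setminus E}\bigl(|P\psi|+|Q\psi|\bigr)\dd\nu.
\end{equation}
\end{lem}

\begin{proof}
Let $\Pi$ be the nearest point projection of $\C$ onto the closed unit disc, and let $S(z)=z-\Pi(z)$. Then $S$ is $1$-Lipschitz and $S(0)=0$. With $\omega$ and $K$ from \eqref{eq:sum}, the map
\[
\psi\mapsto\omega^{-1}S(f+\omega K\psi)
\]
is a strict contraction on $\L^1\cap\L^2$ for the norm $\|\cdot\|_1+\|\cdot\|_2$. Let $\psi$ be its fixed point and put $y=f+\omega K\psi$. Then
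\[
g\coloneqq f-F\psi=y-\omega\psi=\Pi(y).
\]
Thus $|g|\le1$, and on $E=\{|y|>1\}$ we have $g=y/|y|=\psi/|\psi|$. In particular, $\nu(E)\le\|g\|_1<\infty$.

Since $\|K_1\psi\|_1\le\|\psi\|_1$ and $P\psi=-\omega_1K_1\psi$ outside $E$, we get the following form of Kato's inequality:
\begin{align*}
\Re\int_E\overline g\,P\psi\dd\nu
&\ge\omega_1\Bigl(\|\psi\|_1-\int_E|K_1\psi|\dd\nu\Bigr)\\
&\ge\omega_1\int_{X\setminus E}|K_1\psi|\dd\nu=\int_{X\setminus E}|P\psi|\dd\nu.
\end{align*}
The same holds for $Q$. Now \eqref{eq:Kato} follows by integrating over $E$ the inequality $|f|\ge\Re(\overline gf)=1+\Re(\overline gP\psi)+\Re(\overline gQ\psi)$.
\end{proof}

\begin{prop}\label{prop:key}
Let $G=\gamma_1P+\gamma_2Q$ with $\gamma_1,\gamma_2\in[-1,1]$, and suppose that $\|Gv\|_2\le\|Fv\|_2$ for all $v\in\L^2$. Then the following hold for all $v\in\L^1\cap\L^2$, $1<p<2$ and $\lambda>0$.
\begin{enumerate}[(a)]
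\item\label{key:Lambda} $\int_X\Lambda(Fv,Gv)\dd\nu\ge0$.
\item\label{key:Phi} $\int_X\Phi_p(Fv,Gv)\dd\nu\ge0$.
\item\label{key:Lp} $\|Gv\|_p\le(p-1)^{-1}\|Fv\|_p$.
\item\label{key:weak} $\lambda\,\nu(\{|Fv|+|Gv|>\lambda\})\le2\|Fv\|_1$.
\end{enumerate}
\end{prop}

\begin{proof}
The integrand in \ref{key:Lambda} is integrable by Lemma~\ref{lem:Lambda}\,\ref{it:upper}. Apply Lemma~\ref{lem:obstacle} to $f=Fv$, and put
\[
v_0\coloneqq v-\psi,\qquad e\coloneqq|P\psi|+|Q\psi|.
\]
Then $Fv_0=g$, and both $|F\psi|$ and $|G\psi|$ are bounded by $e$. On $E$ we use Lemma~\ref{lem:Lambda}\,\ref{it:lower} and \eqref{eq:Kato} to get
\begin{equation}\label{eq:on E}
\int_E\Lambda(Fv,Gv)\dd\nu\ge2\int_E|f|\dd\nu-\nu(E)\ge\int_E|g|^2\dd\nu+2\int_{X\setminus E}e\dd\nu.
\end{equation}
Outside $E$ we use Lemma~\ref{lem:Lambda}\,\ref{it:Lip}, and then \ref{it:lower} together with $|g|\le1$:
\begin{equation}\label{eq:off E}
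\Lambda(Fv,Gv)\ge\Lambda(g,Gv_0)-2e\ge|g|^2-|Gv_0|^2-2e.
\end{equation}
When we integrate \eqref{eq:off E} over $X\setminus E$ and add \eqref{eq:on E}, the terms involving $e$ cancel. What remains is
\[
\int_X\Lambda(Fv,Gv)\dd\nu\ge\|g\|_2^2-\int_{X\setminus E}|Gv_0|^2\dd\nu\ge\|Fv_0\|_2^2-\|Gv_0\|_2^2\ge0.
\]
This proves \ref{key:Lambda}.

Next, apply \ref{key:Lambda} to $v/\lambda$. The upper bound for $\Lambda$ in Lemma~\ref{lem:Lambda}\,\ref{it:upper} gives \ref{key:weak}. Multiplying by $\lambda^{p-1}$ and integrating in $\lambda$ gives \ref{key:Phi} through Lemma~\ref{lem:Lambda}\,\ref{it:average}. Here Fubini's theorem applies, because $Fv,Gv\in\L^p$ and $\int_0^\infty\lambda^{p-1}\min(s/\lambda,s^2/\lambda^2)\dd\lambda$ is a finite multiple of $s^p$. Finally, \ref{key:Lp} follows from \ref{key:Phi} and Lemma~\ref{lem:Lambda}\,\ref{it:Burkholder}.
\end{proof}

\section{Proof of the upper bound in Theorem~\ref{thm:non-symm}}\label{sec:non-symm}

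We may assume $A\ne0$ and $p\ne2$. Then $M\coloneqq\MR_2(A)\ge1$. By Lemma~\ref{lem:approx}, the operators
\[
F=A_n+B_n,\qquad G=M^{-1}A_n=M^{-1}R_nF
\]
satisfy the hypotheses of Proposition~\ref{prop:key}. Given $f\in(\L^1\cap\L^2)(\R\times\Omega)$, we apply part~\ref{key:Lp} to $v=F^{-1}f$ and obtain
\[
\|R_n\|_{p\to p}\le\frac{M}{p-1}=(p^*-1)M,\qquad1<p<2.
\]
Since $A_n$ and $B_n$ commute, $R_n^*=A_n^*(A_n^*+B_n^*)^{-1}$. The pair $(A_n^*,B_n^*)$ is admissible and $\|R_n^*\|_{2\to2}\le M$, so the same bound holds for $R_n^*$. By duality, $\|R_n\|_{p\to p}\le(p^*-1)M$ for $p>2$, too. Lemma~\ref{lem:transfer} completes the proof.\qed

\section{Proof of the upper bounds in Theorem~\ref{thm:symm}}\label{sec:symm}

We first relate the constants $C_p(\alpha,\beta)$ to $\Phi_p$. The opening step of the proof is Burkholder's envelope construction~\cite{Burkholder84}. The comparison that follows it is related to the minimality of Burkholder's function among homogeneous, isotropic, rank-one convex integrands, see Guerra and Kristensen~\cite{GK}. Our envelope is not symmetric in its two variables, and the parameter $\kappa$ compensates for this.

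\begin{lem}\label{lem:tangent}
Let $1<p<2$, let $\alpha\ne\beta$ be real, and let $C>C_p(\alpha,\beta)$. Then there are $\kappa,c>0$ such that
\[
C^p|a+b|^p-|\alpha a+\beta b|^p\ge c\,\Phi_p\Bigl(b+\frac a\kappa,\,b-\frac a\kappa\Bigr),\qquad a,b\in\R.
\]
\end{lem}

\begin{proof}
\emph{Step 1: A separately convex minorant.}
Let $C_0=C_p(\alpha,\beta)$ and $V(a,b)=C_0^p|a+b|^p-|\alpha a+\beta b|^p$. Define
\[
U_0(a,b)\coloneqq\inf\,\mathbb E\,V\Bigl(a+\sum_{j\text{ odd}}d_j,\ b+\sum_{j\text{ even}}d_j\Bigr),
\]
where the infimum is over all dyadic difference sequences. Then $U_0\le V$, and $U_0(0,0)=0$ by \eqref{eq:def C}. Also, $U_0(ta,tb)=|t|^pU_0(a,b)$ for real $t\ne0$.

Given two dyadic difference sequences and $h\in\R$, we can form a new one as follows. Put $d_1=hr_1$ and $d_2=0$. From the third step on, follow the first sequence if $r_1=1$ and the second one if $r_1=-1$, with all indices shifted by two. This shows that
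\[
U_0(a,b)\le\tfrac12U_0(a+h,b)+\tfrac12U_0(a-h,b).
\]
Starting with $d_1=0$ and $d_2=hr_2$ instead, we get midpoint convexity in $b$. As $U_0$ is even, it follows that $U_0(a,0)\ge0$ and $U_0(0,b)\ge0$. From $0\le2U_0(a,0)\le U_0(a,b)+V(a,-b)$ we see that $U_0$ is finite. Being locally bounded above and midpoint convex in each variable, it is convex in each variable.

Now set $U(a,b)\coloneqq U_0(a,b)+(C^p-C_0^p)|a+b|^p$. This function is even, $p$-homogeneous and convex in each variable. It lies below $C^p|a+b|^p-|\alpha a+\beta b|^p$, and
\[
U(0,1)>0,\qquad U(1,0)>0,\qquad U(-1,1)=U(1,-1)\le-|\alpha-\beta|^p<0.
\]

\emph{Step 2: The choice of $\kappa$.}
By convexity, these signs imply $U(x,1)\ge U(0,1)$ and $U(1,x)\ge U(1,0)$ for $x\ge0$. Consequently,
\[
U(x,1)\ge\max\{U(0,1),\,x^pU(1,0)\},\qquad x>0.
\]
The continuous function $x\mapsto x^{-p/2}U(x,1)$ is therefore positive on $(0,\infty)$ and tends to infinity at both ends. Let $\kappa$ be a point where it attains its minimum. Put $W(a,b)\coloneqq U(\kappa a,b)$ and $c_0\coloneqq W(1,1)>0$. By the choice of $\kappa$ and homogeneity,
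\[
W(x,1)\ge c_0x^{p/2},\qquad W(1,x)=x^pW(1/x,1)\ge c_0x^{p/2},\qquad x>0,
\]
with equality at $x=1$.

\emph{Step 3: Comparison with $\Phi_p$.}
If a differentiable function touches a convex function from below at an interior point, then its derivative at that point is a subgradient of the convex function. Applied at $x=1$, this gives
\[
\min\{W(x,1),W(1,x)\}\ge c_0+\frac{pc_0}{2}(x-1)=\frac{c_0}{2}(2-p+px),\qquad x\in\R.
\]
On the other hand, for $|x|\le1$ we have
\[
\Phi_p(1+x,1-x)=\Phi_p(x+1,x-1)=2^{p-1}(2-p+px).
\]
Thus, $W(a,b)\ge2^{-p}c_0\Phi_p(b+a,b-a)$ at the points $(x,1)$ and $(1,x)$ with $|x|\le1$. Both sides are even and $p$-homogeneous, so the inequality holds on $\R^2$. Replacing $a$ by $a/\kappa$ finishes the proof.
\end{proof}

If $(P,Q)$ is admissible and $P$ is self-adjoint, then $P\ge0$ and $P^{1/2}$ commutes with $Q$. Since $\Re(Qw,w)\ge0$ for all $w$, we have
\begin{equation}\label{eq:angle}
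\Re(Qv,Pv)=\Re(QP^{1/2}v,P^{1/2}v)\ge0,\qquad v\in\L^2.
\end{equation}
This is the property of symmetric operators that drives the argument.

\begin{prop}\label{prop:real}
Let $(P,Q)$ be admissible with $P$ self-adjoint, let $1<p<2$, and let $\alpha,\beta\in\R$. If $v\in\L^1\cap\L^2$ is such that $Pv$ and $Qv$ are real-valued, then
\[
\|\alpha Qv+\beta Pv\|_p\le C_p(\alpha,\beta)\|Qv+Pv\|_p.
\]
\end{prop}

\begin{proof}
The case $\alpha=\beta$ is trivial. Otherwise, take $C>C_p(\alpha,\beta)$ and let $\kappa,c$ be as in Lemma~\ref{lem:tangent}. By \eqref{eq:angle}, Proposition~\ref{prop:key} applies to the pair $(P,Q/\kappa)$ with $G=P-Q/\kappa$. Using the lemma with $a=Qv$ and $b=Pv$, we find
\[
C^p\|Qv+Pv\|_p^p-\|\alpha Qv+\beta Pv\|_p^p\ge c\int_X\Phi_p\Bigl(Pv+\frac{Qv}{\kappa},Pv-\frac{Qv}{\kappa}\Bigr)\dd\nu\ge0.
\]
Now let $C\searrow C_p(\alpha,\beta)$.
\end{proof}

To pass to complex functions and operators, we record phases in an additional circle variable. Related reductions appear in \cite{Haase} and \cite[Section~4]{EGH}.

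\begin{lem}\label{lem:complex}
Let $A$ be as in Theorem~\ref{thm:symm}, let $Q\in\{B_n,B_n^*\}$, let $1<p<2$, and let $\alpha,\beta\in\R$. Then
\begin{equation}\label{eq:complex}
\|\alpha Qv+\beta A_nv\|_p\le C_p(\alpha,\beta)\|Qv+A_nv\|_p,\qquad v\in\L^p(\R\times\Omega).
\end{equation}
\end{lem}

\begin{proof}
Write $A_n=n(I-J)$. All we use about $J$ is that it is a self-adjoint absolute contraction on $\Omega$.

\emph{Step 1: Reduction to finite $\Omega$.}
By density we may assume that $v(t,x)=\sum_jv_j(t)\one_{\Omega_j}(x)$ is a finite sum, with $v_j\in(\L^1\cap\L^2)(\R)$ and disjoint sets $\Omega_j$ of finite, positive measure. Given a finite family $\pi$ of disjoint sets of finite, positive measure, let $E_\pi$ be the operator that averages over each member of $\pi$ and gives zero outside their union. It is a self-adjoint absolute contraction. Approximating the functions $J\one_{\Omega_j}$ by simple functions, we find families $\pi_k$ such that $E_{\pi_k}\one_{\Omega_j}=\one_{\Omega_j}$ and $E_{\pi_k}J\one_{\Omega_j}\to J\one_{\Omega_j}$ in $\L^p$ for each $j$. Then $E_{\pi_k}JE_{\pi_k}v\to Jv$ in $\L^p(\R\times\Omega)$. So it suffices to prove \eqref{eq:complex} with $E_{\pi_k}JE_{\pi_k}$ in place of $J$, regarded as an operator on the finite measure space $\pi_k$.

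\emph{Step 2: Lifting to a real operator.}
Let $\Omega$ be finite with point masses $\mu_x>0$, and write $Jh(x)=\sum_yJ_{xy}h(y)$. We have $\mu_xJ_{xy}=\mu_y\overline{J_{yx}}$ and $\sum_y|J_{xy}|\le1$. Choose $\zeta_{xy}\in\T$ with $J_{xy}=|J_{xy}|\zeta_{xy}$ and $\zeta_{yx}=\overline{\zeta_{xy}}$. On $\Omega\times\T$ define
\[
\widetilde JH(x,\zeta)\coloneqq\sum_y|J_{xy}|\,H(y,\zeta_{xy}\zeta).
\]
This operator is real and contractive on $\L^\infty$. By rotation invariance and $\mu_x|J_{xy}|=\mu_y|J_{yx}|$, it is self-adjoint. Hence it is an absolute contraction, and $(n(I-\widetilde J),Q)$ is an admissible pair on $\R\times\Omega\times\T$.

The real-linear map $(\iota v)(t,x,\zeta)\coloneqq\Re(\zeta v(t,x))$ satisfies $\widetilde J\iota=\iota J$ and $Q\iota=\iota Q$. Moreover, $\|\iota v\|_p=k_p\|v\|_p$ with a constant $k_p>0$ depending only on $p$. Proposition~\ref{prop:real}, applied to $\iota v$, therefore gives \eqref{eq:complex}.
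\end{proof}

We can now conclude. Put
\[
D_n\coloneqq\alpha(I-R_n)+\beta R_n=(\alpha B_n+\beta A_n)(A_n+B_n)^{-1}.
\]
For $1<p<2$, Lemma~\ref{lem:complex} bounds the $\L^p$-norms of both $D_n$ and $D_n^*$ by $C_p(\alpha,\beta)$. In view of \eqref{eq:C duality}, we get $\|D_n\|_{p\to p}\le C_p(\alpha,\beta)$ for all $p\ne2$. For $p=2$ the same bound follows by expanding the squares and using \eqref{eq:angle}. Lemma~\ref{lem:transfer} now gives first $\MR_p(A)\le c_p$, by taking $(\alpha,\beta)=(0,1)$, and then \eqref{eq:alpha beta}.\qed

\section{Proofs of the lower bounds}\label{sec:lower}

For the operators in this section, every $v\in\Cont_c^\infty(\R^{1+d})$ becomes, after a translation in time, the mild solution to \eqref{eq:ACP} with $f=\partial_tv+Av$. We use such functions to test the estimates.

\begin{proof}[Proof of sharpness in Theorem~\ref{thm:symm}]
Let $A=(-\Delta)^s$ on $\R^d$, let $\alpha\ne\beta$, and suppose that \eqref{eq:alpha beta} holds with a constant $C$. Then
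\begin{equation}\label{eq:test}
\|\alpha\partial_tv+\beta Av\|_p\le C\|\partial_tv+Av\|_p,\qquad v\in\Cont_c^\infty(\R^{1+d}).
\end{equation}
We have to show that $C\ge C_p(\alpha,\beta)$.

\emph{Step 1: Passage to the torus.}
Let $w$ be a $2\pi$-periodic trigonometric polynomial in $(t,x)$. On such functions, $A$ multiplies $\e^{\ii(\tau t+\xi\cdot x)}$ by $|\xi|^{2s}$. Fix $0\ne\eta\in\Cont_c^\infty(\R^{1+d})$ and put $\eta_\delta(t,x)=\eta(\delta t,\delta x)$ for $0<\delta\le1$. We claim that, as $\delta\to0$,
\begin{equation}\label{eq:commutator}
\|\partial_t(\eta_\delta w)-\eta_\delta\partial_tw\|_p+\|A(\eta_\delta w)-\eta_\delta Aw\|_p=o(\|\eta_\delta\|_p).
\end{equation}
For $\partial_t$, and for $A$ when $s=1$, this is the product rule. For $s<1$ we use
\[
Ah(x)=c_{d,s}\int_{\R^d}\bigl(2h(x)-h(x+y)-h(x-y)\bigr)\frac{\dd y}{|y|^{d+2s}}.
\]
By linearity we may take $w=\e^{\ii(\tau t+\xi\cdot x)}$. Writing $\eta_\delta^\pm=\eta_\delta(t,x\pm y)$, we see that $A(\eta_\delta w)-\eta_\delta Aw$ equals
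\[
c_{d,s}\,w\int_{\R^d}\Bigl[\cos(\xi\cdot y)(2\eta_\delta-\eta_\delta^+-\eta_\delta^-)-\ii\sin(\xi\cdot y)(\eta_\delta^+-\eta_\delta^-)\Bigr]\frac{\dd y}{|y|^{d+2s}}.
\]
The $\L^p$-norm in $(t,x)$ of the bracket is at most $\min(1,\delta|y|^2)\|\eta_\delta\|_p$ times a constant depending on $\eta$, $\xi$ and $p$. Minkowski's inequality yields the bound $O(\delta^s\|\eta_\delta\|_p)$, and \eqref{eq:commutator} follows.

For every continuous periodic $h$ we have $\|\eta_\delta h\|_p/\|\eta_\delta\|_p\to\|h\|_{\L^p(\T^{1+d})}$. Testing \eqref{eq:test} with $\eta_\delta w$, we conclude that it also holds for $w$ in the norm of $\L^p(\T^{1+d})$. In other words, the multiplier
\[
\mathfrak m(\tau,\xi)=\frac{\ii\alpha\tau+\beta|\xi|^{2s}}{\ii\tau+|\xi|^{2s}}
\]
has norm at most $C$ on the trigonometric polynomials of mean zero in $\L^p(\T^{1+d})$.

\emph{Step 2: Lacunary substitution.}
Let $\eps_1,\dots,\eps_N\in\{\alpha,\beta\}$. For $1\le j\le N$ let $g_j$ be a trigonometric polynomial in $\varphi\in\T^N$ that depends only on $\varphi_1,\dots,\varphi_j$ and has mean zero in $\varphi_j$. For $\ell\in\N$ we substitute
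\[
\varphi_j=\ell^jt\quad\text{if }\eps_j=\alpha,\qquad\varphi_j=\lceil\ell^{j/(2s)}\rceil x_1\quad\text{if }\eps_j=\beta.
\]
Fix $k\in\mathbb Z^N\setminus\{0\}$, and let $k_j$ be its last non-zero entry. The character $\e^{\ii k\cdot\varphi}$ becomes a character of $\T^{1+d}$ with some frequency $(\tau,\xi)$. As $\ell\to\infty$, we have $|\tau|\asymp\ell^j$ and $|\xi|^{2s}=O(\ell^{j-1})$ if $\eps_j=\alpha$. If $\eps_j=\beta$, the roles of $|\tau|$ and $|\xi|^{2s}$ are exchanged.

This has two consequences. First, $(\tau,\xi)\ne0$ for large $\ell$. As $k$ was arbitrary, the distribution of $\varphi$ converges weakly to the Haar measure on $\T^N$. Second, $\mathfrak m(\tau,\xi)\to\eps_j$. Applying Step~1 to $\sum_jg_j$ after the substitution and letting $\ell\to\infty$, we obtain
\[
\Bigl\|\sum_j\eps_jg_j\Bigr\|_{\L^p(\T^N)}\le C\Bigl\|\sum_jg_j\Bigr\|_{\L^p(\T^N)}.
\]
Finally, realize a given dyadic difference sequence $(d_j)$ on $\T^N$ through $r_j=\sgn\sin\varphi_j$. The Fej\'er means of $d_j$ are permissible choices for $g_j$ and converge to $d_j$ in $\L^p$. Hence, \eqref{eq:def C} holds with constant $C$, as required.
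\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:non-symm}]
For $\gamma>0$ let $A=\sqrt{-\Delta}+\gamma\partial_x$ on $\R$. Its symbol is $|\xi|+\ii\gamma\xi$, and $T_t$ is the Poisson operator followed by a translation. Thus $(T_t)_{t\ge0}$ is a real contraction semigroup, and \eqref{eq:MR2} gives $\MR_2(A)=\sqrt{1+\gamma^2}$.

Take $\eta,w\in\Cont_c^\infty(\R)$ with $\eta\ne0$, and put $v(t,x)=\eta(\delta t)w(x-\gamma t)$. In $\partial_tv+Av$ the two transport terms cancel. Letting $\delta\to0$ in \eqref{eq:MR}, we find
\[
\|\sqrt{-\Delta}\,w+\gamma w'\|_p\le\MR_p(A)\|\sqrt{-\Delta}\,w\|_p.
\]
Reflecting $w$ gives the same inequality with $-\gamma$ in place of $\gamma$ on the left. Hence $\gamma\|w'\|_p\le\MR_p(A)\|\mathcal Hw'\|_p$, where $\mathcal H$ is the Hilbert transform. The functions $w'$ are dense in $\L^p(\R)$ and $\mathcal H^2=-I$. Moreover, $\|\mathcal H\|_{p\to p}=\cot(\frac{\pi}{2p^*})$ by Pichorides' theorem~\cite{Pichorides}. It follows that
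\[
\frac{\MR_p(A)}{\MR_2(A)}\ge\frac{\gamma}{\sqrt{1+\gamma^2}}\cot\Bigl(\frac{\pi}{2p^*}\Bigr),
\]
and we let $\gamma\to\infty$.
\end{proof}

\section{Proofs of Corollary~\ref{cor:sector} and Theorem~\ref{thm:weak}}

\begin{proof}[Proof of Corollary~\ref{cor:sector}]
For (a) we recall the bound $\MR_2(A)\le1/\sin\theta$ from \cite[Section~3]{EGH}. The numerical range of $A$ lies in the sector of half-angle $\pi/2-\theta$. So, for $v\in\dom(A)$ and $\tau\in\R$,
\[
\|(\ii\tau+A)v\|_2^2\ge\|Av\|_2^2-2\cos\theta\,\|Av\|_2\|\tau v\|_2+\|\tau v\|_2^2\ge\sin^2\theta\,\|Av\|_2^2,
\]
and the bound follows from \eqref{eq:MR2}. Theorem~\ref{thm:non-symm} then gives (a).

In (b), the numerical range of $A$ lies in the sector of half-angle $\vartheta$, so that (a) applies with $\theta=\pi/2-\vartheta$. If $a$ is symmetric, then $A$ is self-adjoint and we use Theorem~\ref{thm:symm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
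Extend $f$ by zero, and put $F=A_n+B_n$ and $v=F^{-1}f\in\L^1\cap\L^2$. For the first claim we may assume $A\neq0$. Proposition~\ref{prop:key}\,\ref{key:weak}, with $G=\MR_2(A)^{-1}A_n$ as in Section~\ref{sec:non-symm}, gives
\[
\lambda\,|\{|R_nf|>\lambda\}|\le2\MR_2(A)\|f\|_1.
\]
In the symmetric case, \eqref{eq:angle} allows us to take $G=A_n-B_n$. Since $|Fv|+|Gv|\ge2\max(|A_nv|,|B_nv|)$, the same proposition at level $2\lambda$ gives
\[
\lambda\,\bigl|\{\max(|R_nf|,|f-R_nf|)>\lambda\}\bigr|\le\|f\|_1.
\]
By Lemma~\ref{lem:approx} and Fatou's lemma along an almost everywhere convergent subsequence, both estimates pass to the limit.

For optimality, let $\Omega$ be a single point of mass one, $A=1$ and $f=\one_{(0,T)}$. Then $Au(t)=1-\e^{-t}$ on $(0,T)$. For $0<\lambda<1$ it follows that $\lambda|\{|Au|>\lambda\}|/\|f\|_1\to\lambda$ as $T\to\infty$. Now let $\lambda\nearrow1$.
\end{proof}

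\begin{thebibliography}{99}

\bibitem{Agazzi}
A.~Agazzi, K.~Astala, R.~Ba\~nuelos, et al.
\emph{Sharp higher integrability theory, Part I: The $L^p$-norm of the Beurling--Ahlfors transform}.
Preprint (2026), arXiv:2609.28311.

\bibitem{BMS}
A.~Baernstein II and S.~J. Montgomery-Smith.
\emph{Some conjectures about integral means of $\partial f$ and $\overline\partial f$}.
In: Complex Analysis and Differential Equations (Uppsala, 1997), Uppsala University, 1999, 92--109.

\bibitem{BO}
R.~Ba\~nuelos and A.~Os\k{e}kowski.
\emph{Martingales and sharp bounds for Fourier multipliers}.
Ann. Acad. Sci. Fenn. Math. 37 (2012), 251--263.

\bibitem{Bourgain}
J.~Bourgain.
\emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}.
Ark. Mat. 21 (1983), 163--168.

\bibitem{BS}
H.~Br\'ezis and W.~A. Strauss.
\emph{Semi-linear second-order elliptic equations in $L^1$}.
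J. Math. Soc. Japan 25 (1973), 565--590.

\bibitem{Burkholder84}
D.~L. Burkholder.
\emph{Boundary value problems and sharp inequalities for martingale transforms}.
Ann. Probab. 12 (1984), 647--702.

\bibitem{Burkholder89}
D.~L. Burkholder.
\emph{Differential subordination of harmonic functions and martingales}.
In: Harmonic Analysis and Partial Differential Equations (El Escorial, 1987), Lecture Notes in Math. 1384, Springer, 1989, 1--23.

\bibitem{CJLL}
R.~Chen, R.~Jiang, B.~Li, and H.-Q. Li.
\emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}.
Preprint (2026), arXiv:2609.23503.

\bibitem{Choi}
K.~P. Choi.
\emph{A sharp inequality for martingale transforms and the unconditional basis constant of a monotone basis in $L^p(0,1)$}.
Trans. Amer. Math. Soc. 330 (1992), 509--529.

\bibitem{deSimon}
L.~de Simon.
\emph{Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine}.
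Rend. Sem. Mat. Univ. Padova 34 (1964), 205--223.

\bibitem{EGH}
M.~Egert, J.~Giesselmann, and M.~Hoffmann.
\emph{Quantitative maximal $\L^p$-regularity for generators of real contraction semigroups}.
Preprint (2026), arXiv:2610.23357.

\bibitem{GMSS}
S.~Geiss, S.~Montgomery-Smith, and E.~Saksman.
\emph{On singular integral and martingale transforms}.
Trans. Amer. Math. Soc. 362 (2010), 553--575.

\bibitem{Guerra}
A.~Guerra.
\emph{Quasiconvexity of the Burkholder function on symmetric matrices}.
Preprint (2026), arXiv:2608.23388.

\bibitem{GK}
A.~Guerra and J.~Kristensen.
\emph{Automatic quasiconvexity of homogeneous isotropic rank-one convex integrands}.
Arch. Ration. Mech. Anal. 245 (2022); arXiv:2112.10563.

\bibitem{Haase}
M.~Haase.
\emph{Form inequalities for symmetric contraction semigroups}.
In: Ordered Structures and Applications, Birkh\"auser, 2016.

\bibitem{Hytonen}
T.~P. Hyt\"onen.
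\emph{A quantitative Coulhon--Lamberton theorem}.
In: Operator Semigroups Meet Complex Analysis, Harmonic Analysis and Mathematical Physics, Birkh\"auser, 2015.

\bibitem{HvNVW3}
T.~Hyt\"onen, J.~van Neerven, M.~Veraar, and L.~Weis.
\emph{Analysis in Banach Spaces. Volume III}.
Springer, 2023.

\bibitem{Lamberton}
D.~Lamberton.
\emph{\'Equations d'\'evolution lin\'eaires associ\'ees \`a des semi-groupes de contractions dans les espaces $L^p$}.
J. Funct. Anal. 72 (1987), 252--262.

\bibitem{Ouhabaz26}
E.~M. Ouhabaz.
\emph{Weak type $(1,1)$ estimates for Riesz transforms of elliptic operators and magnetic Schr\"odinger operators}.
Preprint (2026), arXiv:2610.19469.

\bibitem{OSS}
Y.~Ouyang, D.~Spector, and C.~B. Stockdale.
\emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}.
Preprint (2026), arXiv:2608.18068.

\bibitem{Pichorides}
S.~K. Pichorides.
\emph{On the best values of the constants in the theorems of M.~Riesz, Zygmund and Kolmogorov}.
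Studia Math. 44 (1972), 165--179.

\bibitem{Sverak}
V.~\v{S}ver\'ak.
\emph{Examples of rank-one convex functions}.
Proc. Roy. Soc. Edinburgh Sect. A 114 (1990), 237--242.

\end{thebibliography}

\end{document}
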